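\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\rows}[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}

\begin{document}
\title[Residual topological mixing]{A short proof of residual topological mixing for interval exchange transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chaika and Fickenscher that a residual set of non-degenerate interval exchanges on more than 3 letters is topologically mixing. The proof treats all alphabets at once, and it applies to every irreducible permutation that is not of 3-IET type.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a simpler proof of the main theorem of Chaika and Fickenscher \cite{CF} on topological mixing of interval exchange transformations.

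\begin{defn}
A \emph{permutation} $\pi$ is a pair of orderings of an alphabet of $d\geq2$ letters, written as a top row and a bottom row. It is \emph{irreducible} if there is no $0<k<d$ for which the two rows begin with the same set of $k$ letters. Given positive lengths $L=(l_t)$, cut $[0,\sum l_t)$ into intervals $I_t$ of length $l_t$, closed on the left and open on the right, in the order of the top row. The \emph{interval exchange transformation} (IET) $T_{L,\pi}$ translates these intervals into the order of the bottom row.
\end{defn}

Let $\Delta=\{L: l_t>0,\ \sum l_t=1\}$. A subset of $\Delta$ is \emph{residual} if it contains a dense $G_\delta$ set.

\begin{defn}
An IET $T$ is \emph{topologically mixing} if, whenever $U_1$ and $U_2$ are nonempty and open, $T^n(U_1)$ meets $U_2$ for all large $n$.
\end{defn}

\begin{defn}
A permutation is of \emph{3-IET type} if it has the form $\rows{XYZ}{ZYX}$ for words $X,Y,Z$, with $X$ and $Z$ nonempty.
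\end{defn}

We prove the following.

\begin{thm}\label{main}
Let $\pi$ be irreducible and not of 3-IET type. Then $T_{L,\pi}$ is topologically mixing for a residual set of $L\in\Delta$.
\end{thm}

\begin{cor}[Chaika--Fickenscher {\cite[Theorem 1]{CF}}]
If $d>3$ and $\pi$ lies in a non-degenerate Rauzy class on $d$ letters, then $T_{L,\pi}$ is topologically mixing for a residual set of $L\in\Delta$.
\end{cor}

Indeed, Rauzy classes consist of irreducible permutations. If $d>3$ and $\pi$ is of 3-IET type, then one of $X,Y,Z$ has at least two letters. So two letters are adjacent, in the same order, in both rows. This is the first of the conditions that define a degenerate permutation in \cite{CF}.

\begin{rem}
Katok showed that an IET is never mixing in the measure theoretic sense \cite{Katok}. For irreducible permutations other than rotations, almost every IET is topologically weakly mixing \cite{NR} and even weakly mixing \cite{AF}. The first topologically mixing IET was built by Chaika \cite{Ch}, who arranged coprime return times in a construction of Keane \cite{Keane77}. Boshernitzan and Chaika proved that topological mixing is impossible with three intervals \cite{BC}, so the hypothesis of Theorem \ref{main} cannot be weakened. The extension of their theorem to everything not of 3-IET type is stated by Chaika and Fickenscher in their concluding remarks, with an outline that uses extended Rauzy classes.
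\end{rem}

Theorem \ref{main} follows from a statement about the returns of one interval to itself. Call $L$ \emph{irrational} if its coordinates are linearly independent over $\mathbb Q$.

\begin{thm}\label{returns}
Let $\pi$ be as in Theorem \ref{main}, let $m\geq1$ and let $J_m=[0,1/m)$. Every nonempty open set $O\subset\Delta$ contains a nonempty open set $V$ such that, for each irrational $L\in V$,
$$T_{L,\pi}^n(J_m)\cap J_m\neq\emptyset\quad\text{for all large }n.$$
\end{thm}

\subsection{Outline of the argument}
We use Rauzy induction to reach an induced map with two letters $a,b$ whose return times are coprime. We then choose lengths so that every orbit consists of long runs of $a$ and of $b$, and so that the two sides of one discontinuity enter runs of different letters. These two sides have the same past. About $n$ units of time back, that past contains a run of one of the letters. We continue into the future with the other letter, and coprimality lets us make the total time exactly $n$.

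This mechanism, with two coprime repeated blocks and a common past, is due to \cite{CF}. So is the plan of continuing an arbitrary Rauzy path, and the loop used in Proposition \ref{coprime} appears in their appendix. The simplifications are these.
\begin{enumerate}
\item We only study returns to the inducing interval. So we only add up return times, and never locate prescribed words inside towers.
\item One explicit length vector works for every $d$. It replaces the Keane type induction paths and their matrices, the separate proof for $d=4$, and the embeddings of the class of $(4321)$ in other Rauzy classes.
\item A residue count in a window of fixed length replaces the covering of the large integers by several families of intervals.
\item Minimizing a greatest common divisor replaces Dirichlet's theorem on primes.
\end{enumerate}

\subsection{Structure of the paper}
Section \ref{prelim} recalls the classical facts that we use. Section \ref{setup} produces the coprime return times. Section \ref{proof} chooses the lengths and proves both theorems. No result of \cite{CF} is used.

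\section{Preliminaries}\label{prelim}

A general reference for this section is \cite{Viana}.

\subsection{Symbolic coding and the Keane condition}
Let $S$ be an IET. A word $u_1\dots u_k$ is an \emph{allowed block} of $S$ if some point $x$ has $S^{i-1}x\in I_{u_i}$ for $1\leq i\leq k$. The left endpoints of the $I_t$, other than $0$, are called \emph{discontinuities}. The \emph{Keane condition} says that their forward orbits are infinite and pairwise disjoint.

\begin{fact}[Keane \cite{Keane75}]\label{keane}
If $\pi$ is irreducible and $L$ is irrational, then $T_{L,\pi}$ satisfies the Keane condition and all of its orbits are dense.
\end{fact}

\subsection{Rauzy induction}
Let $\pi$ be irreducible. In a \emph{move}, one of the last letters of the two rows is declared the \emph{winner} and the other the \emph{loser}. The loser is removed from the end of its row and reinserted in that row just after the winner. The result is irreducible. A \emph{path} is a finite sequence of moves. Along a path each letter $t$ carries a \emph{height} $h_t$. All heights start at $1$, and each move adds the height of the winner to that of the loser. In particular the heights always have greatest common divisor $1$.

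\emph{Rauzy induction} on $(L,\pi)$ performs the move in which the longer of the two last letters wins, and subtracts the length of the loser from that of the winner. Let $\gamma$ be a path from $\pi$ to $\pi'$, and let $\Delta_\gamma$ be the open set of $L\in\Delta$ whose induction begins with $\gamma$. For $L\in\Delta_\gamma$ the resulting lengths $L'$ are the image of $L$ under an integer matrix of determinant $1$ that depends only on $\gamma$. Up to scale, every positive vector occurs as $L'$. The IET $T_{L',\pi'}$ is the first return map of $T_{L,\pi}$ to $[0,\sum l'_t)$, its interval labelled $t$ has return time $h_t$, and $\sum h_tl'_t=1$.

\begin{fact}[Rauzy \cite{Rauzy}]\label{standard}
From every irreducible permutation there is a path to a \emph{standard} one, that is, one of the form $\rows{aMz}{zM'a}$ with letters $a,z$ and words $M,M'$.
\end{fact}

\begin{fact}[Masur \cite{Masur}, Veech \cite{Veech}; see \cite{Viana}]\label{shrink}
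Let $\pi$ be irreducible. For almost every $L\in\Delta$, Rauzy induction continues forever, all heights tend to infinity, and the diameter of $\Delta_{\gamma_n}$ tends to $0$, where $\gamma_n$ consists of the first $n$ moves.
\end{fact}

Fact \ref{shrink} is the usual reformulation of typical unique ergodicity. We need it only for a dense set of $L$, in order to fit some $\Delta_\gamma$ inside a given open set.

Suppose that $t$ is last in one row and keeps winning. The letters to the right of $t$ in the other row then rotate cyclically. When each of them has lost once, the permutation is restored. We call this loop a \emph{round} of $t$.

\begin{lem}\label{type}
If a path leads from $\pi$ to a permutation of 3-IET type, then $\pi$ is of 3-IET type.
\end{lem}

\begin{proof}
The effect of a move on the permutation is undone by completing the round. So it suffices to show that moves preserve 3-IET type. By symmetry, let the last letter of $Z$ win, and write $X=X_0t$ with $t$ a letter. The new permutation is $\rows{X_0\,(tY)\,Z}{Z\,(tY)\,X_0}$. It is of 3-IET type; if $X_0$ is empty, use the three words $tY$, $\emptyset$, $Z$.
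\end{proof}

\section{Setup}\label{setup}

\begin{defn}
An irreducible permutation is \emph{forked} if it has the form
$$\rows{a\,P\,Q}{Q'\,a\,P'},$$
where $a$ is a letter, $P'$ and $Q'$ are rearrangements of the nonempty words $P$ and $Q$, and the last letter $b$ of $P$ differs from the last letter $c$ of $P'$.
\end{defn}

\begin{prop}\label{coprime}
Let $\pi$ be irreducible and not of 3-IET type. Every path starting at $\pi$ can be continued so that it ends at a forked permutation with $\gcd(h_a,h_b)=1$.
\end{prop}

We use the following well known lemma.

\begin{lem}\label{gcd}
If $q\neq0$, $u$ and $v$ are integers, then $\gcd(q,u+kv)=\gcd(q,u,v)$ for some $k\geq1$.
\end{lem}

\begin{proof}
After dividing, assume $\gcd(q,u,v)=1$. Let $k$ be the product of the primes that divide $q$ but not $u$. Then each prime factor of $q$ divides exactly one of $u$ and $kv$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coprime}]
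Continue the path to a standard permutation $\sigma$. Its middle words $M$ and $M'$ differ, by Lemma \ref{type}. Let $R$ be their longest common suffix, possibly empty. Then
$$\sigma=\rows{a\,P\,R\,z}{z\,P'\,R\,a},$$
where $P$ and $P'$ end in different letters $b$ and $c$. If $z$ wins until $c$ is last in the bottom row, we reach the forked permutation $\rows{a\,P\,Rz}{zR\,a\,P'}$, and the heights of $a$ and $b$ become $h_a+h_z$ and $h_b$. So it suffices to arrive at $\sigma$ with
\begin{equation}\label{goal}
\gcd(h_a+h_z,\,h_b)=1.
\end{equation}

For a letter $t\neq a,z$ and $k\geq1$, let $\gamma(t,k)$ be the following loop at $\sigma$. Perform a round of $z$, but when $t$ becomes last in the bottom row, pause and insert $k$ rounds of $t$. The letter $a$ loses only in the first move. The letter $z$ loses $k$ times, all to $t$ and before $t$ has lost. Hence the loop has the effect
$$h_a\mapsto h_a+h_z,\qquad h_z\mapsto h_z+kh_t.$$

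\emph{Step 1: $\gcd(h_a,h_z)=1$.} Among the continuations that end at $\sigma$, choose one for which $g=\gcd(h_a,h_z)$ is least. Let $t\neq a,z$. By Lemma \ref{gcd}, some $\gamma(t,k)$ changes $g$ to $\gcd(h_a+h_z,h_z,h_t)=\gcd(g,h_t)$. By minimality $g$ divides $h_t$. So $g$ divides every height, and $g=1$.

\emph{Step 2: in addition, $D=h_a+h_z-h_b\neq0$.} If $D=0$, follow $\gamma(c,k)$ with $k=h_a+h_z$. This choice of $k$ preserves $\gcd(h_a,h_z)=1$. The letter $b$ is to the right of $c$ in the top row of $\sigma$ and to the left of $c$ in the bottom row. So $b$ loses $k$ times to $c$, and afterwards once to $z$. Thus $h_b$ increases by $kh_c+(h_z+kh_c)$, while $h_a+h_z$ increases by $h_z+kh_c$. The new value of $D$ is $-kh_c\neq0$.

\emph{Step 3.} Performing $k$ rounds of $z$ adds $kh_z$ to both $h_a+h_z$ and $h_b$, and leaves $D$ unchanged. Since $\gcd(h_a+h_z,h_z)=1$, Lemma \ref{gcd} gives a $k$ for which the new $h_a+h_z$ is coprime to $D$. This is \eqref{goal}.
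\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Weights of allowed blocks}
Given heights $(h_t)$, the \emph{weight} of a word $u_1\dots u_k$ is $h_{u_1}+\dots+h_{u_k}$.

\begin{prop}\label{weights}
Let $\pi'$ be forked, and let $(h_t)$ be positive integers with $\gcd(h_a,h_b)=1$. There is a nonempty open set $W$ of length vectors with the following property. If $L\in W$ and $S=T_{L,\pi'}$ satisfies the Keane condition, then every large integer is the weight of an allowed block of $S$.
\end{prop}

\begin{proof}
Put $H=\max_t h_t$, $N=6H^2$ and $K=2N$. Let $e$ be the first letter of $Q$, and let $I_Q$ be the union of the intervals labelled by letters of $Q$. Consider the model lengths
$$l_a=l_b=K,\qquad l_c=2,\qquad l_e=1,\qquad l_t=0\ \text{ for all other }t.$$
With these lengths the intervals and their images are as follows.
$$\begin{array}{c|cccc}
 & I_a & I_c & I_b & I_Q\\ \hline
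\text{interval} & [0,K) & [K,K+2) & [K+2,2K+2) & [2K+2,2K+3)\\
\text{image} & [1,K+1) & [2K+1,2K+3) & [K+1,2K+1) & [0,1)
\end{array}$$
Let $W$ be the set of positive vectors at $\ell^1$ distance less than $1/4$ from the model. For $L\in W$, every endpoint of an interval or an image, and every amount of translation, is within $1/4$ of its model value.

\emph{Step 1: runs are long.} The map $S$ moves $I_a$ to the right and $I_b$ to the left, each by between $3/4$ and $5/4$. So an orbit enters $I_a$ within $5/4$ of its left end, and enters $I_b$ within $5/4$ of its right end. Both intervals are longer than $5N/4$. Hence every maximal run of $a$'s or of $b$'s in the coding of an orbit has at least $N$ letters.

\emph{Step 2: runs are frequent.} The table gives $S(I_Q)\subset I_a$ and $S(I_c)\subset I_b\cup I_Q$. If $t\neq b,c$ is a letter of $P$, its model image is one of the points $K+1$ and $2K+1$, so $S(I_t)$ lies in $I_c$ or in $I_b$. Therefore at most three consecutive letters of an allowed block lie outside $\{a,b\}$. It follows that
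\begin{equation}\label{window}
\text{every allowed block of $4H$ letters contains $a^H$ or $b^H$.}
\end{equation}
Indeed, if a block contains neither, then by Step 1 each of its runs of $a$'s or $b$'s touches one of its ends. So it has at most $(H-1)+3+(H-1)<4H$ letters.

\emph{Step 3: one past and two futures.} Let $\delta$ be the common endpoint of $I_b$ and $I_e$. Points just to the left of $\delta$ lie in $I_b\setminus S(I_b)$, so their coding begins with $b^N$. The coding of points just to the right of $\delta$ begins with $ea^N$.

For $j\geq1$ define the letter $w_j$ by $S^{-j}\delta\in I_{w_j}$. By the Keane condition $S^{-j}\delta$ is never a discontinuity. Nor is it $0$, because $S^{-1}(0)$ is a discontinuity. So $S^{-j}\delta$ is interior to $I_{w_j}$ for every $j\geq1$. Thus $S^j$ translates a small neighbourhood of $S^{-j}\delta$ onto a neighbourhood of $\delta$, with coding $w_j\dots w_1$. Hence the blocks
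\begin{equation}\label{fork}
w_j\dots w_1\,b^i\qquad\text{and}\qquad w_j\dots w_1\,e\,a^i
\end{equation}
are allowed for all $j\geq0$ and $0\leq i\leq N$.

\emph{Step 4: residues.} Let $s_j$ be the weight of $w_j\dots w_1$, with $s_0=0$. Given $n\geq4H^2+H$, let $k$ be the largest index with $s_k\leq n-H$. Then $k\geq4H$ and $s_k>n-2H$, so
$$H\leq n-s_j\leq 2H+4H^2\leq N\qquad\text{for }k-4H\leq j\leq k.$$
Apply \eqref{window} to $w_k\dots w_{k-4H+1}$.

If this block contains $a^H$, then these $s_j$ include an arithmetic progression with $H$ terms and difference $h_a$. As $\gcd(h_a,h_b)=1$ and $h_b\leq H$, the progression meets every residue class modulo $h_b$. So $n-s_j=ih_b$ for one of these $j$, with $0\leq i\leq N$. The first block in \eqref{fork} then has weight $n$.

If it contains $b^H$, then in the same way these $s_j$ meet every residue class modulo $h_a$. So $n-s_j-h_e=ih_a$ for one of these $j$, with $0\leq i\leq N$. The second block in \eqref{fork} then has weight $n$.
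\end{proof}

\subsection{Completion of the argument}

\begin{proof}[Proof of Theorem \ref{returns}]
By Fact \ref{shrink} there is a path $\gamma$ from $\pi$ with $\Delta_\gamma\subset O$ and with all heights at least $m$. Both properties survive when $\gamma$ is continued. So by Proposition \ref{coprime} we may assume that $\gamma$ ends at a forked permutation $\pi'$ with $\gcd(h_a,h_b)=1$. Take $W$ from Proposition \ref{weights}, and let $V$ be the set of $L\in\Delta_\gamma$ for which $L'$ is a positive multiple of a vector in $W$. Then $V$ is open and nonempty.

Let $L\in V$ be irrational. Then $L'$ is irrational, so $S=T_{L',\pi'}$ satisfies the Keane condition. Scaling does not change allowed blocks, so every large $n$ is the weight of an allowed block of $S$. If $x$ realizes this block and the block has $k$ letters, then $T_{L,\pi}^nx=S^kx$. Both $x$ and $S^kx$ lie in $[0,\sum l'_t)$. This interval is contained in $J_m$, because $m\sum l'_t\leq\sum h_tl'_t=1$.
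\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $m$, let $G_m$ be the union of the sets $V$ given by Theorem \ref{returns} as $O$ varies. It is open and dense in $\Delta$. The irrational vectors form the complement of countably many hyperplanes, so the irrational vectors in $\bigcap_mG_m$ form a residual set. Let $L$ be one of them and put $T=T_{L,\pi}$.

Let $U_1$ and $U_2$ be nonempty open sets. By Fact \ref{keane} there are integers $k_1,k_2$ with $T^{k_i}(0)\in U_i$. Powers of $T$ are continuous from the right, so for some $m$ we have $T^{k_i}(J_m)\subset U_i$ for $i=1,2$. For every large $n$ there is $x\in J_m$ with $T^{n+k_1-k_2}x\in J_m$. Then $T^{k_1}x\in U_1$ and $T^n(T^{k_1}x)\in U_2$.
\end{proof}

\section{Concluding remarks}

\begin{rem}
The hypothesis on $\pi$ serves only to provide the letters $b\neq c$. In the model, the presence of $I_c$ makes $I_b$ drift in the direction opposite to $I_a$. This is what sends the two sides of $\delta$ into runs of different letters.
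\end{rem}

\begin{rem}
Uniquely ergodic IETs are residual \cite{KR}, so Theorem \ref{main} recovers the corollary of \cite{CF} that uniquely ergodic topologically mixing IETs exist. The argument here is purely one of category. It does not address the suggestion in \cite{CF} that topological mixing should hold for almost every $L$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AF} A. Avila and G. Forni, \emph{Weak mixing for interval exchange transformations and translation flows}, Ann. of Math. \textbf{165} (2007), 637--664.

\bibitem{BC} M. Boshernitzan and J. Chaika, \emph{Diophantine properties of IETs and general systems: quantitative proximality and connectivity}, Invent. Math. \textbf{192} (2013); arXiv:0910.5422.

\bibitem{Ch} J. Chaika, \emph{There exists a topologically mixing interval exchange transformation}, Ergodic Theory Dynam. Systems \textbf{32} (2012); arXiv:0910.3986.

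\bibitem{CF} J. Chaika and J. Fickenscher, \emph{Topological mixing for some residual sets of interval exchange transformations}, Comm. Math. Phys. \textbf{333} (2015); arXiv:1304.8127.

\bibitem{Katok} A. Katok, \emph{Interval exchange transformations and some special flows are not mixing}, Israel J. Math. \textbf{35} (1980), 301--310.

\bibitem{Keane75} M. Keane, \emph{Interval exchange transformations}, Math. Z. \textbf{141} (1975), 25--31.

\bibitem{Keane77} M. Keane, \emph{Non-ergodic interval exchange transformations}, Israel J. Math. \textbf{26} (1977), 188--196.

\bibitem{KR} M. Keane and G. Rauzy, \emph{Stricte ergodicit\'e des \'echanges d'intervalles}, Math. Z. \textbf{174} (1980), 203--212.

\bibitem{Masur} H. Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. \textbf{115} (1982), 169--200.

\bibitem{NR} A. Nogueira and D. Rudolph, \emph{Topological weak-mixing of interval exchange maps}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 1183--1209.

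\bibitem{Rauzy} G. Rauzy, \emph{\'Echanges d'intervalles et transformations induites}, Acta Arith. \textbf{34} (1979), 315--328.

\bibitem{Veech} W. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. \textbf{115} (1982), 201--242.

\bibitem{Viana} M. Viana, \emph{Ergodic theory of interval exchange maps}, Rev. Mat. Complut. \textbf{19} (2006), 7--100.

\end{thebibliography}
\end{document}
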